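\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\poly}{poly}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[Isomorphism of periodic graphs]{Isomorphism of periodic graphs is polynomial-time equivalent to graph isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connected locally finite graph is said to be $d$-periodic if $\ZZ^d$ acts on it freely with finitely many orbits. Such a graph is given by its finite quotient, whose edges carry translation vectors written in unary. It is proved that for every fixed $d$, testing isomorphism of $d$-periodic graphs is polynomial-time equivalent to testing isomorphism of finite graphs, and takes polynomial time if the degree is bounded. No stability assumption is imposed. The technique also shows that isomorphism of Cayley graphs of virtually polycyclic groups is decidable.
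\end{abstract}

\maketitle

\section{Introduction}

The graph isomorphism problem makes sense for infinite graphs as soon as they have finite descriptions. A group of automorphisms with finitely many orbits provides such a description. It need not reveal the other symmetries of the graph, however, and an isomorphism between two graphs need not respect the given groups. Can the known symmetries be used to reduce the problem to one about finite graphs of moderate size? The basic case is that of a lattice of translations. In crystallography, this is the problem of deciding whether two crystals have the same net of chemical bonds.\medskip

Let $\Gamma$ be a group and $\Omega$ a finite set. A connected locally finite simple graph~$X$ with vertex set $\Gamma\times\Omega$ is said to be {\em $\Gamma$-periodic} if the left translations by elements of~$\Gamma$ are automorphisms of~$X$. It is given by the finite list of all triples $(a,b,g)$ for which $(1,a)$ is adjacent to $(g,b)$. The connected locally finite Cayley graphs of $\Gamma$ correspond to $|\Omega|=1$. For $\Gamma=\ZZ^d$, the graph is called {\em $d$-periodic}, and the list is the labeled quotient graph of~\cite{CHK}. In this case the {\em size} of $X$ is the maximum of $|\Omega|$, the number of triples, and the absolute values of the coordinates of the vectors~$g$; thus the vectors are counted in unary. An isomorphism always means an isomorphism of abstract graphs.\medskip

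The standard approach to $d$-periodic graphs is due to O.~Delgado-Friedrichs and M.~O'Keeffe~\cite{DF,DFO}. It uses the {\em barycentric placement}, a periodic map from the vertices to $\RR^d$ that puts every vertex at the center of gravity of its neighbors. This placement is canonical up to an affine transformation. If the graph is {\em locally stable}, i.e., no two neighbors of a vertex get the same position, then one obtains an isomorphism test that runs in polynomial time for fixed~$d$. The programs Systre and CrystalNets.jl~\cite{ZC} are based on this method.\medskip

In general, distinct vertices can collide. Nets with collisions occur in crystal chemistry~\cite{DHMOP}, and their automorphisms have been studied, for example, in~\cite{ME,Baburin}. The automorphism group can then be uncountable, as is seen by replacing each vertex of the square grid with a pair of twins. To construct an isomorphism, one has to choose a bijection at each of infinitely many positions, subject to local constraints. Problems of this form are undecidable in general already for $d=2$~\cite{Berger}. To our knowledge, no isomorphism test valid for all periodic graphs has been given, with any bound on the running time. The main result of the paper determines the complexity of the problem in every fixed dimension.

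\begin{theorem}\label{t:main}
Let $d\ge 1$ be fixed. The isomorphism problem for $d$-periodic graphs is polynomial-time equivalent to the isomorphism problem for finite graphs. For graphs of size at most~$n$, it can be solved in time $\exp((\log n)^{O(1)})$, and in time $\poly(n)$ if the vertex degrees are bounded by a constant.
\end{theorem}

The two time bounds come from the algorithms of L.~Babai~\cite{Babai} and E.~Luks~\cite{Luks} for finite graphs. The second problem treated in~\cite{DFO}, the computation of symmetries, has a similar solution. The automorphisms of a $d$-periodic graph $X$ induce affine transformations of its barycentric placement; we call the group of these transformations the {\em space group} of~$X$. It contains $\ZZ^d$ as a subgroup of finite index, and is given by coset representatives.

\begin{theorem}\label{t:sym}
Let $d\ge 1$ be fixed. Given a $d$-periodic graph $X$, one can find the space group of $X$ and the vertex orbits of $\aut(X)$, and test whether $\aut(X)$ maps injectively to the space group, in polynomial time with an oracle for isomorphism of finite graphs. No oracle is needed if the vertex degrees are bounded by a constant.
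\end{theorem}

What separates isomorphism from a general tiling problem is that the local isomorphisms form a coset of a group. This leads to {\em group shifts}, the closed translation invariant subgroups of $\Sigma^{\ZZ^d}$, where $\Sigma$ is a finite group. B.~Kitchens and K.~Schmidt~\cite{KS} proved that they satisfy the descending chain condition, and P.~B\'eaur and J.~Kari~\cite{BK} showed that their projections are computable. The arguments are based on compactness and enumeration and give no complexity bounds. For an elementary abelian group~$\Sigma$, such bounds can be taken from commutative algebra, where they go back to G.~Hermann~\cite{Hermann}. In our setting, $\Sigma$ is a symmetric group of exponential order, so we need a bound that holds for nonabelian groups and is polynomial in $\log|\Sigma|$.\medskip

Let $W=\{0,1\}^d$ and $P\subseteq\Sigma^W$. A map $x$ from a set $B\subseteq\ZZ^d$ to $\Sigma$ is said to be {\em $P$-admissible} if $(x(v+w))_{w\in W}\in P$ whenever $v+W\subseteq B$.

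\begin{theorem}\label{t:local}
For every $d\ge 0$ there is a polynomial $R_d$ with the following property. Let $|\Sigma|\le 2^m$, $m\ge1$, let $P$ be a coset of a subgroup of $\Sigma^W$, and let $R\ge R_d(m)$. Then for every $P$-admissible map $x$ on $\{-R,\ldots,R\}^d$, there exists a $P$-admissible map $z$ on $\ZZ^d$ with $z(0)=x(0)$.
\end{theorem}

The degree of $R_d$ obtained here grows rapidly with $d$, and we make no attempt to optimize it. If only decidability is required, then the lattice can be replaced by a much more general group. Below, the groups are part of the input and are given by finite presentations.

\begin{theorem}\label{t:poly}
There is an algorithm which, given virtually polycyclic groups $\Gamma$ and $\Gamma'$, a $\Gamma$-periodic graph, and a $\Gamma'$-periodic graph, decides whether the graphs are isomorphic. In particular, the isomorphism problem for Cayley graphs of virtually polycyclic groups with respect to finite generating sets is decidable.
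\end{theorem}

Theorems~\ref{t:local} and~\ref{t:poly} are proved in Subsections~\ref{s:local} and~\ref{s:polyproof}, and Theorems~\ref{t:main} and~\ref{t:sym} in Section~\ref{s:main}. An isomorphism is split into an affine part, for which there are polynomially many candidates (Subsection~\ref{s:cand}), and a part that permutes the vertices inside finite cells (Subsection~\ref{s:cells}). The latter is extended from one row of cells to the next. The obstruction to doing so is measured by a descending chain of group shifts (Subsection~\ref{s:rows}). We assign a dimension to each step of this chain and show that it never increases (Subsection~\ref{s:mono}), and that each value can persist for only polynomially many steps (Subsection~\ref{s:chains}). Consequently, the Main Algorithm in Subsection~\ref{s:alg} needs to compare only finite pieces of polynomial size.\medskip

{\bf Notation.}

We put $\NN=\{0,1,2,\ldots\}$. Logarithms are taken to base~$2$, and cosets are left cosets. Polynomial bounds have nonnegative integer coefficients.

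The cube $\{-r,\ldots,r\}^d$ is denoted by $B_r$. For $d=0$, each of the sets $\ZZ^d$, $\NN^d$, $\{0,1\}^d$, and $B_r$ consists of one point.

For $J\subseteq\{1,\ldots,d\}$, the set of vectors in $\NN^d$ vanishing outside $J$ is denoted by~$\NN^J$. For $u\in\NN^d$ and $D\in\NN$, the vector with coordinates $\min(u_i,D)$ is denoted by $u\wedge D$.

The set of restrictions to $B$ of the maps belonging to a set $Y$ is denoted by $Y|_B$. A map to a group is {\em trivial} on $B$ if it takes only the value $1$ there.

For a binary relation $T$ and a set $S$, we put $T(S)=\{y:\ (x,y)\in T\text{ for some }x\in S\}$. The converse relation is denoted by $T^{-1}$.

\section{Group shifts: preliminaries}

Throughout this section, $\Lambda$ is a finitely generated group with solvable word problem. The method of cutting a group shift into rows is classical, cf.~\cite{KS,BK}. We give the proofs, because we need cosets as well as groups, and estimates for the sizes of the objects involved.

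\subsection{Presentations.}
For a finite group $\Sigma$, the set $\Sigma^\Lambda$ is a compact group under pointwise multiplication. A {\em group shift} on $\Lambda$ is a closed subgroup of $\Sigma^\Lambda$ invariant under the left translations by elements of~$\Lambda$. A homomorphism of finite groups is applied to maps pointwise, and $(\Sigma\times\Sigma)^\Lambda$ is identified with $\Sigma^\Lambda\times\Sigma^\Lambda$.\medskip

A {\em window} is a finite set $W\subseteq\Lambda$ containing the identity. Given a finite group $\Xi$ and $P\subseteq\Xi^W$, set
$$
Z(P)=\{z\in\Xi^\Lambda:\ (z(gw))_{w\in W}\in P\ \text{ for all }\ g\in\Lambda\}.
$$
The condition corresponding to $g$ is called the {\em constraint at}~$g$. If $P$ is a subgroup and $\pi:\Xi\to\Sigma$ is a homomorphism, then $Y=\pi(Z(P))$ is a group shift, and we call $(\Xi,W,P,\pi)$ a {\em presentation} of~$Y$.

\begin{definition}
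Let $m\ge1$ be an integer. A group shift on $\ZZ^d$ has complexity at most $m$ if it has a presentation with $W=\{0,1\}^d$ and $|\Xi|\le 2^m$.
\end{definition}

\begin{lemma}\label{l:ops}
Given presentations of group shifts $Y,Y'\le\Sigma^\Lambda$ and $T\le(\Sigma\times\Sigma)^\Lambda$, one can compute presentations of $Y\cap Y'$ and $T(Y)$. For $\Lambda=\ZZ^d$, the complexity of the result is at most the sum of the complexities of the two arguments.
\end{lemma}
\begin{proof}
Take the direct product of the groups $\Xi$ and $\Xi'$ of the two presentations, take the union of the windows, and impose both constraints. For $Y\cap Y'$, add the equation $\pi(\xi)=\pi'(\xi')$ for the symbol $(\xi,\xi')$ at the identity of the window, and use the homomorphism $(\xi,\xi')\mapsto\pi(\xi)$. For $T(Y)$, write the homomorphism in the presentation of $T$ as $(\pi'_1,\pi'_2)$, add the equation $\pi(\xi)=\pi'_1(\xi')$, and use $(\xi,\xi')\mapsto\pi'_2(\xi')$. Each of the equations defines a subgroup.
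\end{proof}

Clearly, passing from $T$ to $T^{-1}$ or applying a homomorphism of finite groups changes only the last entry of a presentation, and so does not increase the complexity.

\subsection{Rows.}\label{s:rows}
In the rest of the section, $\Lambda=\Lambda_0\rtimes\langle t\rangle$, where $\Lambda_0$ is finitely generated and $t$ has infinite order. For $\Lambda=\ZZ^d$, we always take $\Lambda_0=\ZZ^{d-1}$ and $t=(0,\ldots,0,1)$. The {\em rows} of a map $z$ on $\Lambda$ are the maps
$$
z_k(g)=z(t^kg),\qquad g\in\Lambda_0,\ \,k\in\ZZ.
$$

A window is said to be {\em thin} if it is contained in $\Lambda_0\cup\Lambda_0t$. Any window can be made thin at the cost of enlarging $\Xi$. Indeed, let $W$ be contained in the union of the cosets $\Lambda_0t^k$ with $|k|\le h$, and replace $z$ by the map
\begin{equation}\label{e:stack}
z^*:g\mapsto(z(gt^k))_{|k|\le h}.
\end{equation}
The maps of this form are characterized by equations between the coordinates of $z^*(g)$ and $z^*(gt)$, and the constraint at $g$ involves only values of $z^*$ on $g\Lambda_0$. Thus $Z(P)$ is the image, under a coordinate projection, of a set $Z(P^*)$ with a thin window. Here $P^*$ is a subgroup if $P$ is, and $P^*$ is empty or a coset if $P$ is a coset.\medskip

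Let $P\subseteq\Xi^W$ with $W$ thin. The constraints at the points of $\Lambda_0$ involve only the rows $z_0$ and $z_1$. Denote by $T_P$ the set of pairs of rows satisfying these constraints. A finite or infinite sequence of rows is called a {\em $P$-path} if each pair of consecutive rows belongs to~$T_P$. Then $z\in Z(P)$ if and only if $(z_k)_{k\in\ZZ}$ is a $P$-path.\medskip

Assume that $P$ is a subgroup. Put $(\tau y)(g)=y(t^{-1}gt)$ for $y\in\Xi^{\Lambda_0}$, so that $z(gt)=(\tau z_1)(g)$. The pairs $(x,\tau y)$ with $(x,y)\in T_P$ form a group shift on $\Lambda_0$ of the form $Z(\widetilde P)$, with the finite group $\Xi\times\Xi$. The maps $\tau^{\pm1}$ take group shifts to group shifts, and act on presentations by conjugating the window. Therefore, Lemma~\ref{l:ops} enables us to compute presentations of $T_P(S)$ and $T_P^{-1}(S)$ from a presentation of a group shift $S\le\Xi^{\Lambda_0}$. In particular, this applies to the two descending chains
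\begin{equation}\label{e:chains}
S^-_0=S^+_0=\Xi^{\Lambda_0},\qquad S^-_{i+1}=T_P(S^-_i),\qquad S^+_{i+1}=T_P^{-1}(S^+_i).
\end{equation}
The group $S_i^-$ (respectively, $S_i^+$) consists of the last (respectively, first) rows of the $P$-paths with $i+1$ rows. A chain obtained by iterating a relation is said to {\em stop at}~$s$ if its members with indices $s$ and $s+1$ coincide. All subsequent members then coincide with them.

\begin{lemma}\label{l:extend}
Let $W$ be thin, and let $P$ be a coset of a subgroup $P_0\le\Xi^W$. Assume that both chains~\eqref{e:chains} for $P_0$ stop at~$s$. Then for every $P$-path $x_{-s-1},\ldots,x_{s+1}$, there exists $z\in Z(P)$ with $z_0=x_0$.
\end{lemma}
\begin{proof}
For $i\le s+1$, the set of $P$-paths with $i+1$ rows is not empty, and hence is a coset of the group of $P_0$-paths with $i+1$ rows. So the set $C_i$ of their last rows is a coset of~$S^-_i$. Since $C_{s+1}\subseteq C_s$ and $S^-_{s+1}=S^-_s$, we obtain
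$$
C_s=C_{s+1}=T_P(C_s).
$$
Thus every row in $C_s$ has a predecessor in $C_s$. As $x_0\in C_s$, there is an infinite $P$-path ending in~$x_0$. The same argument for $T_P^{-1}$ gives an infinite $P$-path starting in~$x_0$, and the two paths together form~$z$.
\end{proof}

\subsection{Leading shifts.}
Given a group shift $Y\le\Sigma^\Lambda$ and $k\in\NN$, set
$$
L_k(Y)=\{y_0:\ y\in Y,\ \,y_{-1}=\cdots=y_{-k}=1\}.
$$
This is a compact subgroup of $\Sigma^{\Lambda_0}$. It is a group shift, because a translation by an element of $\Lambda_0$ takes each row to a translate of that row. Clearly, $L_0(Y)\ge L_1(Y)\ge\cdots$.

\begin{lemma}\label{l:leading}
Let $Y$ be a group shift on $\Lambda$.
\begin{enumerate}
\item[(i)] If $Y'\le Y$ is a group shift and $L_k(Y')=L_k(Y)$ for all $k$, then $Y'=Y$.
\item[(ii)] Let $(\Xi,W,P,\pi)$ be a presentation of $Y$ with thin $W$, and let both chains~\eqref{e:chains} stop at~$s$. Let $P'$ consist of the elements of $P$ whose value at the identity lies in $\ker\pi$. Then the chain $V_0=S^-_s$, $V_{k+1}=T_{P'}(V_k)$ is descending, and
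$$
L_k(Y)=\pi(V_k\cap S^+_s),\qquad k\in\NN.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We show by induction on $k$ that $Y$ and $Y'$ have the same restrictions to any $k$ consecutive rows. Let $y\in Y$, and let $y'\in Y'$ agree with $y$ on the rows $-k,\ldots,-1$. The zero row of $(y')^{-1}y$ lies in $L_k(Y)=L_k(Y')$. Multiplying $y'$ by a suitable element of $Y'$, we make it agree with $y$ on the zero row as well. This gives the induction step by translation invariance. Since $Y'$ is closed, $Y'=Y$.\medskip

(ii) We have $V_1\le T_P(S_s^-)=V_0$, so the chain is descending. The equality $T_P(S^-_s)=S^-_s$ implies that $S^-_s$ is exactly the set of rows in which an infinite $P$-path ends. Similarly, $S^+_s$ is the set of rows in which an infinite $P$-path starts. Next, $T_{P'}$ consists of the pairs $(x,y)\in T_P$ with $\pi(x)=1$. Hence $V_k$ is the set of last rows of the infinite $P$-paths $\ldots,x_{-1},x_0$ with $\pi(x_{-1})=\cdots=\pi(x_{-k})=1$, and the formula follows.
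\end{proof}

\section{Group shifts on a lattice: leading groups, simplices, and dimension}

In this section, all group shifts are on $\ZZ^d$. The constants that appear depend on the group shifts and are not estimated. They serve only to prove the qualitative Theorem~\ref{t:mono} and do not enter the bounds of Section~\ref{s:bounds}.

\subsection{Leading groups.}
A nonzero vector $v\in\ZZ^d$ is said to be {\em negative} if its last nonzero coordinate is negative. For $u\in\NN^d$, let $Q(u)$ be the set of nonzero vectors $v$ whose last nonzero coordinate $v_i$ satisfies $-u_i\le v_i<0$. The {\em leading groups} of a group shift $Y\le\Sigma^{\ZZ^d}$ are the subgroups
$$
H_u(Y)=\{y(0):\ y\in Y\text{ is trivial on }Q(u)\},\qquad u\in\NN^d,
$$
of~$\Sigma$. They play the role of the initial ideal in the theory of Gr\"obner bases. If $u\le u'$ coordinatewise, then $Q(u)\subseteq Q(u')$ and $H_u(Y)\ge H_{u'}(Y)$. For $d=0$ the only leading group is $Y$ itself, and for $d\ge1$,
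\begin{equation}\label{e:rec}
H_{(u,k)}(Y)=H_u(L_k(Y)),\qquad u\in\NN^{d-1},\ k\in\NN.
\end{equation}

A number $D\in\NN$ is called a {\em threshold} of $Y$ if $H_u(Y)=H_{u\wedge D}(Y)$ for all~$u$. Any number larger than a threshold is again a threshold. Moreover, a threshold always exists. Indeed, for each $\sigma\in\Sigma$ the set $\{u:\ \sigma\notin H_u(Y)\}$ is closed upwards and has finitely many minimal elements by Dickson's lemma, and it suffices to take $D$ exceeding all their coordinates.\medskip

For group shifts $Y'\le Y$, set
$$
E(Y,Y')=\{u\in\NN^d:\ H_u(Y')\ne H_u(Y)\}.
$$
By formula~\eqref{e:rec}, Lemma~\ref{l:leading}(i), and induction on $d$, this set is empty only if $Y'=Y$.

\begin{definition}
The dimension $\dim(Y:Y')$ is the largest cardinality of a set $J$ such that $E(Y,Y')\supseteq u+\NN^J$ for some $u$. If $Y'=Y$, then $\dim(Y:Y')=-1$.
\end{definition}

Let $D$ be a common threshold of $Y$ and $Y'\ne Y$. Then $E=E(Y,Y')$ is the union of the finitely many sets $a+\NN^{J(a)}$, where $a\in E\cap\{0,\ldots,D\}^d$ and $J(a)=\{i:\ a_i=D\}$. It follows that for any linear form $\ell$ with positive coefficients,
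\begin{equation}\label{e:count}
|\{u\in E:\ \ell(u)\le N\}|=\Theta\bigl(N^{\dim(Y:Y')}\bigr),\qquad N\to\infty.
\end{equation}
If $Y''\le Y'\le Y$, then $E(Y,Y'')=E(Y,Y')\cup E(Y',Y'')$, and hence
\begin{equation}\label{e:max}
\dim(Y:Y'')=\max\{\dim(Y:Y'),\,\dim(Y':Y'')\}.
\end{equation}

\subsection{Simplices.}
Let $d\ge1$. We say that an integer $M\ge1$ is {\em adequate} for a group shift $Y$ if
\begin{equation}\label{e:adequate}
H_u(Y)=\{y(0):\ y\in Y\text{ is trivial on }Q(u)\cap B_M\}\quad\text{for all }u\in\NN^d.
\end{equation}
Every sufficiently large $M$ is adequate. To see this, let $D$ be a threshold of~$Y$. By compactness, the equality holds for large $M$ for the finitely many $u\in\{0,\ldots,D\}^d$. For arbitrary $u$, the right-hand side then lies between $H_u(Y)$ and $H_{u\wedge D}(Y)$, and these groups are equal.\medskip

Given $M\ge1$, put $c=M+1$, and for $x\in\ZZ^d$ define
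$$
\alpha_i(x)=\sum_{k>i}c^{k-i}x_k,\qquad u(x)=\bigl(x_i-\alpha_i(x)\bigr)_{i=1}^d,\qquad \omega(x)=x_1+\alpha_1(x).
$$
We use the simplices
$$
\Pi_N=\{x\in\ZZ^d:\ u(x)\in\NN^d,\ \,\omega(x)\le N\}.
$$
The map $x\mapsto u(x)$ is an automorphism of $\ZZ^d$, and its inverse has a unitriangular matrix with nonnegative entries. Therefore, $\omega(x)$ is a linear form in $u(x)$ with positive coefficients, and $\Pi_N\subseteq\{0,\ldots,N\}^d$. Furthermore, $\Pi_N$ is the set of integer points in the $N$-fold dilation of a real simplex with nonempty interior. So there is a positive integer $C$ such that
\begin{equation}\label{e:cube}
\Pi_{CN}\ \text{ contains a translate of }\ B_N\quad\text{for all }N\ge1.
\end{equation}

\begin{lemma}\label{l:simplex}
Let $M$ be adequate for a group shift $Y\le\Sigma^{\ZZ^d}$, and let $\Pi=\Pi_N$. Then
\begin{enumerate}
\item[(i)] the order of the group $Y|_\Pi$ equals $\prod_{x\in\Pi}|H_{u(x)}(Y)|$,
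\item[(ii)] if $z\in\Sigma^{\ZZ^d}$ and $z|_{x+B_M}\in Y|_{x+B_M}$ for all $x\in\Pi$, then $z|_\Pi\in Y|_\Pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Order $\Pi$ linearly so that $x'$ precedes $x$ if $x'-x$ is negative. For $x\in\Pi$, write the set of points preceding $x$ as $x+Q_x$. We claim that
\begin{equation}\label{e:sandwich}
Q(u(x))\cap B_M\subseteq Q_x\subseteq Q(u(x)).
\end{equation}
Let $v$ be a negative vector with last nonzero coordinate $v_i$. Then $u(v)_k=0$ for $k>i$, and $u(v)_i=v_i$. If $x+v\in\Pi$, then $u(x)_i+v_i\ge0$, which gives the second inclusion.\medskip

Now let $v\in Q(u(x))\cap B_M$. We have $v_i+\alpha_i(v)\le-1$ and $\alpha_k(v)=c(v_{k+1}+\alpha_{k+1}(v))$ for $k<d$. Since $|v_k|\le c-1$, descending induction on $k$ yields
$$
\alpha_k(v)\le-c\quad\text{and}\quad v_k+\alpha_k(v)\le-1\qquad\text{for all }k<i.
$$
Consequently, $u(v)_k>0$ for $k<i$, and $\omega(v)<0$. As also $u(x)_i+v_i\ge0$, the point $x+v$ belongs to~$\Pi$. This proves~\eqref{e:sandwich}.\medskip

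By~\eqref{e:adequate} and~\eqref{e:sandwich}, the values at $x$ of the elements of $Y$ that are trivial on $x+Q_x$ form the group $H_{u(x)}(Y)$. Thus adding the point $x$ to the set $x+Q_x$ multiplies the order of the restriction of $Y$ by $|H_{u(x)}(Y)|$, and (i) follows.\medskip

To prove (ii), note that its hypothesis is preserved when $z$ is multiplied by an element of~$Y$. Suppose that $z$ is already trivial on $x+Q_x$, and take $y\in Y$ agreeing with $z$ on $x+B_M$. By the first inclusion in~\eqref{e:sandwich} and by~\eqref{e:adequate}, we have $z(x)=y(x)\in H_{u(x)}(Y)$. By the second inclusion, there is $y'\in Y$ trivial on $x+Q_x$ with $y'(x)=z(x)$. Then $(y')^{-1}z$ is trivial on $x+Q_x$ and at~$x$. Treating the points of $\Pi$ in order, we make $z$ trivial on $\Pi$, as required.
\end{proof}

For group shifts $Y'\le Y$ and a finite set $B\subset\ZZ^d$, put $[Y:Y']_B=[\,Y|_B:Y'|_B\,]$. This index does not change when $B$ is translated. It does not decrease when $B$ is enlarged, because a homomorphism cannot increase the index of a subgroup.

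\begin{corollary}\label{c:growth}
If $Y'<Y$, then $\log\,[Y:Y']_{B_N}=\Theta\bigl(N^{\dim(Y:Y')}\bigr)$ as $N\to\infty$.
\end{corollary}
\begin{proof}
Take $M$ adequate for both $Y$ and $Y'$. By Lemma~\ref{l:simplex}(i), the number $\log\,[Y:Y']_{\Pi_N}$ is a sum over the points $x\in\Pi_N$ with $u(x)\in E(Y,Y')$, and each summand lies between $1$ and $\log|\Sigma|$. By~\eqref{e:count}, this sum has the stated order of growth. It remains to use~\eqref{e:cube} and the inclusion $\Pi_N\subseteq B_N$.
\end{proof}

\subsection{Monotonicity of the dimension.}\label{s:mono}
A relation can change the leading groups in a complicated way. The following statement shows that the dimension is nevertheless under control.

\begin{theorem}\label{t:mono}
Let $S'\le S\le\Sigma^{\ZZ^d}$ and $T\le(\Sigma\times\Sigma)^{\ZZ^d}$ be group shifts. Then
$$
\dim(T(S):T(S'))\le\dim(S:S').
$$
\end{theorem}
\begin{proof}
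We may assume that $T(S')\ne T(S)$, and hence $S'\ne S$. For $d=0$ both dimensions are zero, so let $d\ge1$. Consider the group shifts
$$
Y=\{(a,b)\in T:\ a\in S\}\quad\text{and}\quad Y'=\{(a,b)\in T:\ a\in S'\},
$$
and the closed subgroups
$$
Y_r=\{(a,b)\in Y:\ a|_{B_r}\in S'|_{B_r}\},\qquad r\in\NN.
$$
These subgroups form a descending chain with intersection $Y'$, and $[Y:Y_r]\le[S:S']_{B_r}$. Let $M$ be adequate for $Y'$, and let $C$ be as in~\eqref{e:cube}. By compactness, we can fix $r$ so that $Y_r|_{B_M}=Y'|_{B_M}$.\medskip

Let $N\ge1$, and let $\Pi$ be a translate of $\Pi_{CN}$ containing $B_N$. Since $0\in\Pi$ and $\Pi_{CN}\subseteq\{0,\ldots,CN\}^d$, we have $\Pi\subseteq B_{CN}$. If $z\in Y_{CN+r}$ and $x\in\Pi$, then the map $v\mapsto z(x+v)$ belongs to $Y_r$, and therefore $z|_{x+B_M}\in Y'|_{x+B_M}$. Lemma~\ref{l:simplex}(ii) holds for $\Pi$ by translation invariance, and gives $z|_\Pi\in Y'|_\Pi$. Thus $Y_{CN+r}$ and $Y'$ have the same restriction to $B_N$. Since $T(S)$ and $T(S')$ are the images of $Y$ and $Y'$ under the second projection,
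$$
[T(S):T(S')]_{B_N}\le[Y:Y']_{B_N}\le[Y:Y_{CN+r}]\le[S:S']_{B_{CN+r}}.
$$
The numbers $C$ and $r$ do not depend on $N$, so we are done by Corollary~\ref{c:growth}.
\end{proof}

\section{Polynomial bounds for group shifts}\label{s:bounds}

\subsection{Thresholds and chains.}\label{s:chains}
The two bounds below are proved by a joint induction. The pairs $(J,a)$ in the proof are analogous to the standard pairs of a monomial ideal~\cite{STV}.

\begin{theorem}\label{t:bounds}
For every $d\ge0$ there are polynomials $D_d$ and $s_d$ such that
\begin{enumerate}
\item[(i)] $D_d(m)$ is a threshold of every group shift on $\ZZ^d$ of complexity at most~$m$,
\item[(ii)] if group shifts $S_0\le\Sigma^{\ZZ^d}$ and $T\le(\Sigma\times\Sigma)^{\ZZ^d}$ have complexity at most $m$, and $T(S_0)\le S_0$, then the chain $S_{i+1}=T(S_i)$ stops at $s_d(m)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement (i) holds for $d=0$ with $D_0=0$. First, we deduce (ii) from (i) for the same~$d$. The chain is descending, and by Theorem~\ref{t:mono} the numbers $j_i=\dim(S_i:S_{i+1})$ satisfy
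$$
d\ge j_0\ge j_1\ge\cdots\ge-1.
$$
The chain stops at $i$ if and only if $j_i=-1$. Suppose that $j_e\le j$ for some $e\in\NN$ and $0\le j\le d$. By Lemma~\ref{l:ops}, the complexity of $S_e$ is at most $(e+1)m$, and so $D=D_d((e+1)m)$ is a threshold of~$S_e$. We claim that
\begin{equation}\label{e:phase}
|\{i\ge e:\ j_i=j\}|\le m(D+1)^d.
\end{equation}

Consider the pairs $(J,a)$, where $J\subseteq\{1,\ldots,d\}$ and $a$ assigns a number $a_k\in\NN$, $a_k<D$, to each $k\notin J$. There are $(D+1)^d$ such pairs. For a group shift $S$, denote by $H_{J,a}(S)$ the common value of the groups $H_u(S)$ for which $u_k=a_k$ outside $J$ and the coordinates of $u$ in $J$ are sufficiently large. All values of the maps in $S_0$ lie in a group of order at most $2^m$. Therefore, for a fixed pair $(J,a)$, the chain
$$
H_{J,a}(S_e)\ge H_{J,a}(S_{e+1})\ge\cdots
$$
has at most $m$ strict inclusions. To prove~\eqref{e:phase}, it suffices to find such a strict inclusion at every step $i\ge e$ with $j_i=j$.\medskip

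Choose $u$ and $J$ with $|J|=j$ and $u+\NN^J\subseteq E(S_i,S_{i+1})$. Assume that $u_k\ge D$ for some $k\notin J$. Let $u'\in u+\NN^J$, and let $u''\in u'+\NN^{\{k\}}$. Then $u'\wedge D=u''\wedge D$, and hence
$$
H_{u''}(S_{i+1})\le H_{u'}(S_{i+1})<H_{u'}(S_i)\le H_{u'}(S_e)=H_{u''}(S_e).
$$
Thus $u+\NN^{J\cup\{k\}}\subseteq E(S_e,S_{i+1})$, and $\dim(S_e:S_{i+1})\ge j+1$. However, by~\eqref{e:max} this dimension equals $\max\{j_e,\ldots,j_i\}\le j$, a contradiction. So the coordinates of $u$ outside $J$ define a pair $(J,a)$, and $H_{J,a}(S_{i+1})<H_{J,a}(S_i)$. This proves~\eqref{e:phase}.\medskip

Now define polynomials in $m$ by
$$
e_d=0,\qquad e_{j-1}=e_j+m\bigl(D_d((e_j+1)m)+1\bigr)^d\quad(j=d,\ldots,0).
$$
By~\eqref{e:phase} and the monotonicity of the sequence $j_i$, the inequality $j_{e_j}\le j$ implies $j_{e_{j-1}}\le j-1$. Hence (ii) holds with $s_d=e_{-1}$.\medskip

It remains to deduce (i) for $d\ge1$ from (i) and (ii) for $d-1$. Let $Y$ have a presentation $(\Xi,W,P,\pi)$ with $W=\{0,1\}^d$ and $|\Xi|\le2^m$. We use the notation of Lemma~\ref{l:leading}(ii). The window is thin and $\tau$ is the identity, so $T_P$, $T_P^{-1}$, and $T_{P'}$ are group shifts on $\ZZ^{d-1}$ of complexity at most~$2m$. Therefore, both chains~\eqref{e:chains} stop at $s=s_{d-1}(2m)$, and $S^\pm_s$ have complexity at most $(2s+1)m$. The chain $V_k$ then stops at
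$$
k_0=s_{d-1}((2s+2)m).
$$
By Lemmas~\ref{l:leading}(ii) and~\ref{l:ops}, we have $L_k(Y)=L_{k_0}(Y)$ for $k\ge k_0$, and every $L_k(Y)$ has complexity at most $m'=(4s+2k_0+2)m$. In view of~\eqref{e:rec}, the number $D_d(m)=k_0+D_{d-1}(m')$ is a threshold of~$Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:local}.}\label{s:local}
We use induction on~$d$. For $d=0$, take $z=x$ and $R_0=1$. For $d\ge1$, put
$$
s=s_{d-1}(2m)\quad\text{and}\quad R_d(m)=s+1+R_{d-1}((2s+3)m).
$$
Regard a map on the strip $\ZZ^{d-1}\times\{-s-1,\ldots,s+1\}$ as a map from $\ZZ^{d-1}$ to $\Sigma^{2s+3}$. It is $P$-admissible if and only if it is $P^*$-admissible, where $P^*$ expresses the $2s+2$ constraints lying over $\{0,1\}^{d-1}$. The restriction of $x$ to the strip is $P^*$-admissible on $\{-R,\ldots,R\}^{d-1}$. In particular, $P^*$ is not empty; being an intersection of cosets, it is a coset.\medskip

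By the induction hypothesis, there is a $P$-admissible map on the whole strip that takes the value $x(0)$ at the origin. Its rows form a $P$-path indexed by $-s-1,\ldots,s+1$. By Theorem~\ref{t:bounds}(ii), both chains~\eqref{e:chains} for the subgroup underlying $P$ stop at~$s$. Now Lemma~\ref{l:extend} gives the required map~$z$.\hfill$\square$

\section{The barycentric placement of a periodic graph}

Throughout this section, $d\ge1$ is fixed, and $X$ and $X'$ are $d$-periodic graphs of size at most $n$, with vertex sets $\ZZ^d\times\Omega$ and $\ZZ^d\times\Omega'$. The objects associated with $X'$ are marked with a prime. The translate of a vertex $v$ by $g\in\ZZ^d$ is written as $v+g$.

\subsection{Harmonic maps.}
The material of this subsection is known, see~\cite{DF,KoS,ME}. We include the short proofs in the form that applies to arbitrary isomorphisms. A map $h$ from the vertices to a real vector space is {\em harmonic} if its value at each vertex is the mean of its values at the neighbors. By connectivity, a real harmonic function attaining its maximum is constant.\medskip

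Fix $a_0\in\Omega$, and consider the function
$$
\sum_{(a,b,g)}\|g+p_b-p_a\|^2
$$
of vectors $p_a\in\RR^d$, $a\in\Omega$, where the sum is over the triples defining~$X$. It does not change when the same vector is added to all the $p_a$. Since $X$ is connected, its quadratic part is positive definite on the subspace $p_{a_0}=0$. So it has a unique minimum point in this subspace; the point is rational and can be found in polynomial time by solving linear equations. The vanishing of the partial derivatives means that the map
$$
p(g,a)=g+p_a
$$
is harmonic. This map is the {\em barycentric placement} of~$X$.\medskip

Let $\cE$ be the set of vectors $p(w)-p(v)$ for adjacent $v$ and $w$. Then $|\cE|\le n$, and $\cE$ spans $\RR^d$ by connectivity. The minimum above is at most the value at the origin, which is at most $dn^3$. In particular,
\begin{equation}\label{e:short}
\|e\|\le dn^2\quad\text{for all }e\in\cE.
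\end{equation}

\begin{lemma}\label{l:affine}
For every isomorphism $f:X\to X'$, there is a unique affine map $\varphi:\RR^d\to\RR^d$ such that $p'\circ f=\varphi\circ p$.
\end{lemma}
\begin{proof}
First we recall the Choquet--Deny argument showing that a bounded harmonic function $h$ on $X$ is constant. Let $g\in\ZZ^d$, and let $\mu$ be the supremum of $h(v+g)-h(v)$. It is approached along a sequence of vertices $(g_k,a)$ with the same~$a$. A subsequence of the functions $v\mapsto h(v+g_k)$ converges pointwise to a bounded harmonic function $h^*$. The harmonic function $h^*(v+g)-h^*(v)$ attains its maximum $\mu$ at $(0,a)$, and so is identically equal to~$\mu$. As $h^*$ is bounded, $\mu=0$. Applying this also to $-h$, we see that $h$ is translation invariant. Hence $h$ attains its maximum and is constant.\medskip

Now let $h$ be a coordinate of $p'\circ f$. It is harmonic, and its differences along the edges are bounded. For fixed $g$, the distance between $v$ and $v+g$ is bounded, so $h(v+g)-h(v)$ is a bounded harmonic function of $v$ and equals a constant $\ell(g)$. The map $\ell$ is additive and extends to a linear form on~$\RR^d$. The function $h-\ell\circ p$ is harmonic and translation invariant, and hence constant. This proves the existence of~$\varphi$. It is unique, because the image of $p$ contains~$\ZZ^d$.
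\end{proof}

In the situation of the lemma, we call $f$ a {\em $\varphi$-isomorphism}. For $X'=X$ and $p'=p$, the map $f\mapsto\varphi$ is a homomorphism, and its image is the space group of~$X$.

\subsection{Candidates for the affine part.}\label{s:cand}
Denote by $\Phi(X,X')$ the set of affine maps $\varphi(x)=Ax+b$ satisfying the following conditions:
\begin{enumerate}
\item[(C1)] $A\cE=\cE'$, and $b=p'_{a'}$ for some $a'\in\Omega'$,
\item[(C2)] $q_0\ZZ^d\subseteq A\ZZ^d$ for some integer $q_0$ with $1\le q_0\le n$,
\item[(C3)] $|\det A|=|\Omega|/|\Omega'|$.
\end{enumerate}

\begin{lemma}\label{l:cand}
The set $\Phi(X,X')$ has at most $n^{d+1}$ elements and can be listed in time $\poly(n)$. Every isomorphism $X\to X'$, followed by a suitable translation of $X'$, is a $\varphi$-isomorphism for some $\varphi\in\Phi(X,X')$.
\end{lemma}
\begin{proof}
The matrix $A$ is determined by the images of $d$ linearly independent vectors of $\cE$, which gives the first statement.\medskip

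After a translation, an isomorphism $f$ takes $(0,a_0)$ to a vertex $(0,a')$. Let $\varphi(x)=Ax+b$ be the map from Lemma~\ref{l:affine}. Then (C1) holds; in particular, $A$ is invertible. Put $L=A\ZZ^d$. The image of $p'$ coincides with that of $\varphi\circ p$. So it is invariant under the translations by $L+\ZZ^d$, and is a union of at most $n$ cosets of~$L$. Therefore, $q_0=[L+\ZZ^d:L]\le n$, and (C2) follows. Finally, the numbers of vertices that $\varphi\circ p$ and $p'$ place in the cube $[0,q_0)^d$ are
$$
|\Omega|\cdot[L:q_0\ZZ^d]=\frac{|\Omega|\,q_0^d}{|\det A|}\quad\text{and}\quad|\Omega'|\,q_0^d.
$$
They are equal, because $f$ is a $\varphi$-isomorphism. This proves (C3).
\end{proof}

\subsection{Cells and finite pieces.}\label{s:cells}
Fix $\varphi\in\Phi(X,X')$, and let $q$ be the least multiple of $q_0$ exceeding $dn^2$. The {\em position} of a vertex $v$ is $\varphi(p(v))$ if $v$ belongs to $X$, and $p'(v)$ if $v$ belongs to~$X'$. Thus the $\varphi$-isomorphisms are exactly the isomorphisms preserving positions. In each graph, the {\em cell} with index $x\in\ZZ^d$ is the set of vertices with positions in $qx+[0,q)^d$. Let $\Delta$ and $\Delta'$ be the cells with index~$0$.\medskip

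By (C2), the vector $qA^{-1}x$ is integral for all $x\in\ZZ^d$. The translation of $X$ by this vector and the translation of $X'$ by $qx$ both add $qx$ to all positions. We call them the {\em cell translations}, and use them to identify the vertex sets with $\ZZ^d\times\Delta$ and $\ZZ^d\times\Delta'$. Counting as in the proof of Lemma~\ref{l:cand} and using (C3), we obtain
$$
|\Delta|=|\Delta'|=|\Omega'|\,q^d\le\poly(n).
$$
The set $\Delta$ can be listed in polynomial time: take the vertices $(g,a)$, where $g$ runs over coset representatives of $qA^{-1}\ZZ^d$ in $\ZZ^d$, and move them to the zero cell by cell translations. The same holds for~$\Delta'$.\medskip

For $B\subseteq\ZZ^d$, denote by $X_B$ and $X'_B$ the subgraphs induced on the cells with indices in $B$, with every vertex colored by its position. Isomorphisms of colored graphs are assumed to preserve colors. The graphs $X_{B_R}$ and $X'_{B_R}$, where $R=R_d(|\Delta|^2)\ge1$, are called the {\em $\varphi$-pieces} of $X$ and~$X'$. They can be constructed in time $\poly(n)$.

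\begin{theorem}\label{t:pieces}
A bijection $\Delta\to\Delta'$ extends to a $\varphi$-isomorphism $X\to X'$ if and only if it extends to an isomorphism of the $\varphi$-pieces.
\end{theorem}
\begin{proof}
The necessity is clear. To prove the sufficiency, identify $\Delta'$ with $\Delta$ by an arbitrary bijection, and put $\Sigma=\sym(\Delta)$. Then $\log|\Sigma|\le|\Delta|^2$. A bijection between the vertex sets of $X_B$ and $X'_B$ that preserves the indices of cells is an element of~$\Sigma^B$. Let $W=\{0,1\}^d$, and let $P\subseteq\Sigma^W$ be the set of isomorphisms $X_W\to X'_W$. If the $\varphi$-pieces are isomorphic, then $P$ is not empty and is a coset of $\aut(X_W)\le\Sigma^W$.\medskip

By (C1) and~\eqref{e:short}, in both graphs the positions of adjacent vertices are at distance less than~$q$. So the indices of their cells differ by at most one in each coordinate. Let $B=B_R$ or $B=\ZZ^d$. Any two such indices in $B$, equal or not, lie in a translate of $W$ contained in~$B$. Moreover, the cell translations are automorphisms and change the positions in both graphs in the same way. Consequently, an element of $\Sigma^B$ is an isomorphism $X_B\to X'_B$ if and only if it is $P$-admissible. It remains to apply Theorem~\ref{t:local}.
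\end{proof}

\section{Periodic graphs over polycyclic groups}

A group is said to be {\em poly-$\ZZ$} if it is obtained from the trivial group by finitely many semidirect products $\Lambda_0\rtimes\langle t\rangle$ with $t$ of infinite order. We assume that it is given by the corresponding automorphisms and their inverses. Such groups are torsion-free, and their subgroups are poly-$\ZZ$. A virtually polycyclic group has a poly-$\ZZ$ subgroup of finite index, and is finitely presented and residually finite~\cite{Segal}. In particular, its word problem can be solved uniformly from a finite presentation.

\subsection{The emptiness problem.}
Statement (i) below is the chain condition of Kitchens and Schmidt~\cite{KS}. For $\Lambda=\ZZ^d$, statement (ii) follows from~\cite{BK}.

\begin{lemma}\label{l:decide}
Let $\Lambda$ be a poly-$\ZZ$ group. Then
\begin{enumerate}
\item[(i)] every descending chain of group shifts in $\Sigma^\Lambda$ is eventually constant,
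\item[(ii)] equality of group shifts on $\Lambda$, given by presentations, is decidable,
\item[(iii)] given a window $W$ and a coset $P$ in $\Xi^W$, one can decide whether $Z(P)$ is empty.
\end{enumerate}
The algorithms are uniform in $\Lambda$.
\end{lemma}
\begin{proof}
All statements are obvious for the trivial group. Let $\Lambda=\Lambda_0\rtimes\langle t\rangle$, and assume that they hold for~$\Lambda_0$.\medskip

(i) For a descending chain $Y_i$, the group shifts $L_k(Y_i)$ decrease in both indices. The chain $L_i(Y_i)$ is constant from some $i_0$ on, and hence $L_k(Y_i)$ is the same for all $i,k\ge i_0$. For each of the finitely many $k<i_0$, the chain $L_k(Y_i)$ is also eventually constant. The statement follows from Lemma~\ref{l:leading}(i).\medskip

(ii) Comparing both group shifts with their intersection, we may assume that they are $Y'\le Y$. We may also assume that the windows are thin. For each of the two presentations, compute successively the chains~\eqref{e:chains} and the chain $V_k$ of Lemma~\ref{l:leading}(ii). By (i) and (ii) for $\Lambda_0$, these chains stop, and we can detect where. This gives presentations of the group shifts $L_k(Y)$ and $L_k(Y')$, together with an index from which both sequences are constant. By Lemma~\ref{l:leading}(i), finitely many equality tests on $\Lambda_0$ decide whether $Y'=Y$.\medskip

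(iii) Again, we may assume that $W$ is thin and find a number $s$ as in Lemma~\ref{l:extend}. By that lemma, $Z(P)\ne\varnothing$ if and only if there is a $P$-path indexed by $-s-1,\ldots,s+1$. Such a path is a map $z$ on the union of the cosets $\Lambda_0t^k$, $|k|\le s+1$, satisfying the constraints at the points $gt^k$ with $g\in\Lambda_0$ and $-s-1\le k\le s$. Encode it by the map $z^*$ on $\Lambda_0$ defined by~\eqref{e:stack} with $h=s+1$. For $w\in W\cap\Lambda_0t^\varepsilon$, $\varepsilon\in\{0,1\}$, the value $z(gt^kw)$ is a coordinate of $z^*(g\cdot t^kwt^{-k-\varepsilon})$. So the encodings of the paths form a set $Z(P^*)$ on $\Lambda_0$, where $P^*$ is a computable intersection of cosets. Either $P^*$ is empty, or (iii) for $\Lambda_0$ applies.
\end{proof}

\subsection{Matched cells.}\label{s:polyproof}
Let $\Gamma$ and $\Gamma'$ be virtually polycyclic groups, and let $X$ and $X'$ be $\Gamma$- and $\Gamma'$-periodic graphs. A {\em matching} of $X$ and $X'$ consists of a poly-$\ZZ$ group $\Lambda$, isomorphisms $\iota$ and $\iota'$ from $\Lambda$ onto subgroups of finite index in $\Gamma$ and $\Gamma'$, and sets $\Delta$ and $\Delta'$ of representatives for the vertex orbits of these subgroups, such that $|\Delta|=|\Delta'|$. The matching is {\em realizable} if there is an isomorphism $f:X\to X'$ with
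$$
f(\iota(\lambda)\Delta)=\iota'(\lambda)\Delta'\quad\text{for all }\lambda\in\Lambda.
$$

The role of the barycentric placement is now played by a theorem of A.~Le~Boudec \cite[Theorem~3.1]{LB}: {\em if a totally disconnected locally compact group contains a discrete cocompact polycyclic subgroup, then it has a compact open normal subgroup}.

\begin{lemma}\label{l:matching}
If $X$ and $X'$ are isomorphic, then they have a realizable matching.
\end{lemma}
\begin{proof}
Identify $X'$ with $X$ by an isomorphism. In the topology of pointwise convergence, $G=\aut(X)$ is totally disconnected and locally compact, and its vertex stabilizers are compact and open. Choose poly-$\ZZ$ subgroups $\Gamma_1\le\Gamma$ and $\Gamma'_1\le\Gamma'$ of finite index. They act freely with finitely many orbits, and hence are discrete and cocompact in~$G$. By the quoted theorem, $G$ has a compact open normal subgroup~$K$.\medskip

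The groups $\Gamma_1\cap K$ and $\Gamma'_1\cap K$ are finite and therefore trivial. The images of $\Gamma_1$ and $\Gamma'_1$ in the discrete group $G/K$ have finite index by cocompactness. Let $\Lambda$ be the intersection of these images, and let $\iota:\Lambda\to\Gamma_1$ and $\iota':\Lambda\to\Gamma'_1$ be the lifts.\medskip

The orbits of $K$ are finite, and $G/K$ permutes them. If $\lambda\in\Lambda$ fixes one of them, then a positive power of $\iota(\lambda)$ fixes a vertex, whence $\lambda=1$. Thus $\Lambda$ acts freely on the set of $K$-orbits. Choose one $K$-orbit in each orbit of this action, and let $\Delta=\Delta'$ be their union. This set represents the vertex orbits of both $\iota(\Lambda)$ and $\iota'(\Lambda)$, and $\iota(\lambda)\Delta=\iota'(\lambda)\Delta$ for all~$\lambda$. So the identity map realizes the matching.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{t:poly}.}
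The matchings of $X$ and $X'$ can be enumerated. Indeed, one can enumerate the poly-$\ZZ$ groups, the subgroups of finite index in a finitely presented group together with their presentations and coset tables, and the isomorphisms between two finitely presented groups.\medskip

Given a matching, identify $\Delta'$ with $\Delta$, and rewrite both graphs as $\Lambda$-periodic graphs on $\Lambda\times\Delta$. Let $W$ be a window containing the third entries of all triples of both graphs. Let $P\subseteq\sym(\Delta)^W$ consist of the elements that are isomorphisms between the two subgraphs induced on $W\times\Delta$. Then $P$ is empty or a coset. Every edge of either graph lies in a set $gW\times\Delta$, so $Z(P)$ is exactly the set of isomorphisms realizing the matching. By Lemma~\ref{l:decide}(iii), realizability is decidable. Thus by Lemma~\ref{l:matching}, the search for a realizable matching succeeds if and only if $X\cong X'$.\medskip

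In parallel, fix a vertex $v$ of $X$, and search for $r$ such that the ball of radius $r$ about $v$ is not isomorphic, as a rooted graph, to the ball of radius $r$ about any of the finitely many vertices $(1,a')$ of~$X'$. The graphs are connected and locally finite, so by K\"onig's lemma this search succeeds if and only if $X\not\cong X'$. Exactly one of the two searches terminates, and it gives the answer.\hfill$\square$

\section{Proof of Theorems~\ref{t:main} and~\ref{t:sym}}\label{s:main}

In this section, $d\ge1$ is fixed again. Isomorphism of finite vertex-colored graphs reduces in polynomial time to isomorphism of finite graphs (see, e.g.,~\cite{KST}), and Luks's algorithm~\cite{Luks} applies to vertex-colored graphs of bounded degree.

\subsection{The reduction from finite graphs.}
We begin with the easy direction of Theorem~\ref{t:main}.

\begin{lemma}\label{l:hard}
Given a finite graph $U$, one can construct in polynomial time a $d$-periodic graph $X(U)$, so that $X(U)\cong X(U')$ if and only if $U\cong U'$.
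\end{lemma}
\begin{proof}
Take the standard grid on $\ZZ^d$, and join each of its vertices to all vertices of its own copy of~$U$. The grid vertices are exactly those that remain in an infinite component after the removal of any other single vertex. The graph $U$ is then recovered as the subgraph induced on the neighbors of a grid vertex that do not belong to the grid.
\end{proof}

\subsection{The Main Algorithm.}\label{s:alg}
The converse reduction is given by the following procedure.

\medskip
\centerline{\bf Main Algorithm}
\medskip

\noindent{\bf Input:} $d$-periodic graphs $X$ and $X'$ of size at most $n$.

\noindent{\bf Output:} ``yes'' if $X\cong X'$, and ``no'' otherwise.
\medskip

\noindent{\bf Step 1.} Compute the barycentric placements of $X$ and $X'$.\smallskip

\noindent{\bf Step 2.} List the set $\Phi(X,X')$ (Lemma~\ref{l:cand}).\smallskip

\noindent{\bf Step 3.} For each $\varphi\in\Phi(X,X')$, construct the $\varphi$-pieces of $X$ and $X'$ (Subsection~\ref{s:cells}), and test them for isomorphism. Let $\Phi_0$ be the set of all $\varphi$ for which they are isomorphic.\smallskip

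\noindent{\bf Step 4.} Output ``yes'' if $\Phi_0\ne\varnothing$, and ``no'' otherwise.\hfill$\square$

\begin{theorem}\label{t:alg}
The output of the Main Algorithm is correct. Apart from the isomorphism tests at Step~3, it runs in time $\poly(n)$. There are at most $n^{d+1}$ tests, and each of them concerns colored induced subgraphs of $X$ and $X'$ with $\poly(n)$ vertices.
\end{theorem}
\begin{proof}
By Theorem~\ref{t:pieces}, a map $\varphi\in\Phi(X,X')$ belongs to $\Phi_0$ if and only if there is a $\varphi$-isomorphism $X\to X'$. By Lemma~\ref{l:cand}, such a map exists if and only if $X\cong X'$. The estimates follow from Lemma~\ref{l:cand} and Subsection~\ref{s:cells}.
\end{proof}

Lemma~\ref{l:hard} and Theorem~\ref{t:alg} give the equivalence in Theorem~\ref{t:main}. Passing to induced subgraphs does not increase the vertex degrees, so the two time bounds are obtained by using at Step~3 the algorithms of~\cite{Babai} and~\cite{Luks}, respectively. This proves Theorem~\ref{t:main}.

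\subsection{Finding the symmetries.}
To prove Theorem~\ref{t:sym}, run the Main Algorithm with $X'=X$ and $p'=p$. By Lemma~\ref{l:cand} and Theorem~\ref{t:pieces}, the space group consists of the maps from $\Phi_0$ followed by translations from~$\ZZ^d$.\medskip

Let $\varphi\in\Phi_0$, and let $v\in\Delta$ and $v'\in\Delta'$ be vertices in the two zero cells defined by~$\varphi$. By Theorem~\ref{t:pieces}, a $\varphi$-isomorphism taking $v$ to $v'$ exists if and only if there is such an isomorphism of the $\varphi$-pieces. This is decided by one test, after adding the same new mark to the colors of $v$ and~$v'$. The restriction to the zero cells loses nothing. Indeed, a $\varphi$-isomorphism, preceded by the cell translation of $X$ with index $x$ and followed by that of $X'$ with index $-x$, is again a $\varphi$-isomorphism.\medskip

Consequently, the sets $\ZZ^d\times\{a\}$ and $\ZZ^d\times\{b\}$ lie in the same orbit of $\aut(X)$ if and only if one of these tests succeeds with $v$ in the first set and $v'$ in the second. Similarly, the kernel of the homomorphism from $\aut(X)$ to the space group is nontrivial if and only if one of the tests succeeds with the identity map $\varphi$ and $v\ne v'$. The total number of tests is $\poly(n)$, and Theorem~\ref{t:sym} follows.\hfill$\square$

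\begin{thebibliography}{99}

\bibitem{Babai}
L.~Babai, \emph{Graph isomorphism in quasipolynomial time}, Proc. 48th ACM Symposium on Theory of Computing, 2016, 684--697.

\bibitem{Baburin}
I.~A.~Baburin, \emph{Subperiodic groups and bounded automorphisms of periodic graphs}, arXiv:2605.12630 (2026).

\bibitem{BK}
P.~B\'eaur and J.~Kari, \emph{Effective projections on group shifts to decide properties of group cellular automata}, arXiv:2301.11133 (2023).

\bibitem{Berger}
R.~Berger, \emph{The undecidability of the domino problem}, Mem. Amer. Math. Soc. \textbf{66} (1966).

\bibitem{CHK}
S.~J.~Chung, Th.~Hahn, and W.~E.~Klee, \emph{Nomenclature and generation of three-periodic nets: the vector method}, Acta Cryst. \textbf{A40} (1984), 42--50.

\bibitem{DF}
O.~Delgado-Friedrichs, \emph{Barycentric drawings of periodic graphs}, Graph Drawing 2003, Lecture Notes in Comput. Sci. \textbf{2912}, Springer, 2004, 178--189.

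\bibitem{DHMOP}
O.~Delgado-Friedrichs, S.~T.~Hyde, S.-W.~Mun, M.~O'Keeffe, and D.~M.~Proserpio, \emph{Nets with collisions (unstable nets) and crystal chemistry}, Acta Cryst. \textbf{A69} (2013), 535--542.

\bibitem{DFO}
O.~Delgado-Friedrichs and M.~O'Keeffe, \emph{Identification of and symmetry computation for crystal nets}, Acta Cryst. \textbf{A59} (2003), 351--360.

\bibitem{Hermann}
G.~Hermann, \emph{Die Frage der endlich vielen Schritte in der Theorie der Polynomideale}, Math. Ann. \textbf{95} (1926), 736--788.

\bibitem{KS}
B.~Kitchens and K.~Schmidt, \emph{Automorphisms of compact groups}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 691--735.

\bibitem{KST}
J.~K\"obler, U.~Sch\"oning, and J.~Tor\'an, \emph{The Graph Isomorphism Problem: Its Structural Complexity}, Birkh\"auser, Boston, 1993.

\bibitem{KoS}
M.~Kotani and T.~Sunada, \emph{Standard realizations of crystal lattices via harmonic maps}, Trans. Amer. Math. Soc. \textbf{353} (2001), 1--20.

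\bibitem{LB}
A.~Le~Boudec, \emph{Rigidity and flexibility results for groups with a common cocompact envelope}, arXiv:2510.24581 (2025).

\bibitem{Luks}
E.~M.~Luks, \emph{Isomorphism of graphs of bounded valence can be tested in polynomial time}, J. Comput. System Sci. \textbf{25} (1982), 42--65.

\bibitem{ME}
M.~Moreira de Oliveira Jr. and J.-G.~Eon, \emph{Non-crystallographic nets with finite blocks of imprimitivity for bounded automorphisms}, Acta Cryst. \textbf{A69} (2013), 276--288.

\bibitem{Segal}
D.~Segal, \emph{Polycyclic Groups}, Cambridge University Press, Cambridge, 1983.

\bibitem{STV}
B.~Sturmfels, N.~V.~Trung, and W.~Vogel, \emph{Bounds on degrees of projective schemes}, Math. Ann. \textbf{302} (1995), 417--432.

\bibitem{ZC}
L.~Zoubritzky and F.-X.~Coudert, \emph{CrystalNets.jl: identification of crystal topologies}, SciPost Chem. \textbf{1} (2022), 005.

\end{thebibliography}

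\end{document}
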